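\documentclass[12pt,reqno]{amsart}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\union}{\cup}
\newcommand{\join}{\otimes}
\newtheorem{Thr}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\begin{document}

\title{Eigenvalue location in cographs by reduction to trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cograph, adjacency matrix, eigenvalue, quadratic form}
\subjclass{05C50, 05C85, 15A18}

\begin{abstract}
Jacobs, Trevisan and Tura showed that if $A$ is the adjacency matrix of a
cograph and $x\in\Real$, then a diagonal matrix congruent to $A+xI$ can be
found from the cotree in $O(n)$ time and space. We give a short proof.
After adding equally many positive and negative squares, the quadratic form
of $A+xI$ becomes congruent to that of a weighted tree, which is
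diagonalized by removing leaves.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Let $G$ be a simple graph on $n$ vertices with adjacency matrix $A$.
By the {\em eigenvalues} of $G$ we mean those of $A$.
Real symmetric matrices $R$ and $S$ are {\em congruent}, written $R\cong S$,
when $R=P^TSP$ for an invertible real matrix $P$.
The {\em inertia} $(n_+,n_0,n_-)$ of such a matrix counts its positive, zero
and negative eigenvalues. Sylvester's Law of Inertia
\cite[Thm.~4.5.8]{HJ} says that $R\cong S$ if and only if $R$ and $S$ have
the same inertia.

The {\em cographs} are the graphs built from single vertices by disjoint
unions and joins. The construction is recorded in a rooted tree, the
{\em cotree} \cite{CLS}. Jacobs, Trevisan and Tura \cite[Thm.~1]{JTT} proved
that, given the cotree and $x\in\Real$, one can compute a diagonal matrix
congruent to $A+xI$ in $O(n)$ time and space; see also
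\cite[Thm.~3.6]{MMT}. Consequently the eigenvalues in any interval can be
counted in linear time. Their algorithm repeatedly finds two sibling leaves
of greatest depth, performs row and column operations according to one of
six subcases, and repairs the cotree. A second proof comes from the
algorithm of F\"urer, Hoppen, Jacobs and Trevisan \cite{FHJT} for graphs of
small clique-width, which passes partly diagonalized blocks up a parse tree.

The corresponding problem for trees, solved earlier by Jacobs and Trevisan
\cite{JT}, is much easier, because a leaf has only one neighbor.
Our aim is to show that the cograph problem is an instance of the tree problem.
Stretching each interior node of the cotree into an edge gives a weighted
tree whose inertia exceeds that of $A+xI$ by $(m,0,m)$, where $m$ is the
number of interior nodes. There are then no siblings to select and no cotree
to repair, and unions and joins differ only in the initial weights.
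The one exceptional event is a leaf of weight zero, and the lemma that
gives the reduction also disposes of it. We prove the tree algorithm as well,
so that only the cotree representation and Sylvester's Law are assumed.

The ingredients are known, although we have not seen them combined for cographs.
Lemma~\ref{lem:squares} is the expansion used for ultrametric matrices by
Nabben and Varga \cite{NV}. Lemma~\ref{lem:mult} is the classical inertia
formula for bordered matrices; see \cite{CC}. Lemma~\ref{lem:leaf} is the
elimination step of \cite{JT}. Replacing a dense linear system by a larger
tree-structured one is a familiar device in mechanics \cite{Baraff} and in
numerical linear algebra \cite{CDGLP}. The closest reductions we know for
graphs concern threshold graphs and lead to tridiagonal matrices. They are
due to Bapat \cite{Bapat} for the adjacency matrix, and to Schmidt and Tura
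\cite{ST} for shifts of the distance matrix.

Section~\ref{sec:cotrees} constructs the weighted tree, and
Section~\ref{sec:leaf} shows how to eliminate one of its leaves.
The algorithm and the main theorem appear in Section~\ref{sec:algo}.
In Section~\ref{sec:locating}, which is not needed for the proof, we use the
algorithm to recover two known facts about eigenvalues of cographs.

\section{Cotrees and quadratic forms}
\label{sec:cotrees}
We identify a symmetric matrix $B$ with the quadratic form $z^TBz$, so that
congruence means an invertible linear change of variables.
We write $f\oplus g$ for the sum of two forms in disjoint sets of variables,
and $\langle a_1,\ldots,a_k\rangle$ for the diagonal form $\sum a_iz_i^2$.
Put $H=\langle 1,-1\rangle$, and let $kH$ be the direct sum of $k$ copies of $H$.

Fix $x\in\Real$ and a cograph $G$ with cotree $T$. The leaves of $T$ are the
$n$ vertices of $G$. Each of its $m$ interior nodes has type $\union$ or
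$\join$ and has at least two children, so $m\le n-1$. Two distinct vertices
are adjacent exactly when their least common ancestor has type $\join$
\cite{CLS}. Label the nodes of $T$ by
$$
\ell(t)=
\begin{cases}
0 & \text{if $t$ has type $\union$,}\\
1 & \text{if $t$ has type $\join$,}\\
x & \text{if $t$ is a leaf.}
\end{cases}
$$
We count a node among its own ancestors and descendants. Then for all
vertices $u$ and $v$, equal or not, the $(u,v)$ entry of $A+xI$ is the label
of their least common ancestor. Let $e_t$ be the label of the parent of $t$,
with $e_t=0$ at the root, and put
$$
c_t=\ell(t)-e_t .
$$

\begin{Lem}
\label{lem:squares}
For $z\in\Real^n$, let $s_t$ be the sum of $z_v$ over the leaves $v$
descending from $t$. Then $z^T(A+xI)z=\sum_{t\in T}c_ts_t^2$.
\end{Lem}
\begin{proof}
The $(u,v)$ entry of the matrix of the right side is the sum of $c_t$ over
the common ancestors $t$ of $u$ and $v$. This sum telescopes to the label of
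the least common ancestor.
\end{proof}

We will treat the sums $s_t$ as independent variables, and impose the
relations among them with Lagrange multipliers. The next lemma says that
each multiplier adds one copy of $H$.

\begin{Lem}
\label{lem:mult}
Let $f$ be a quadratic form and let $g_1,\ldots,g_k$ be linearly independent
linear forms, all in the variables $y$. Let $f_0$ be the restriction of $f$
to the subspace $g_1=\cdots=g_k=0$. If $w_1,\ldots,w_k$ are new variables, then
$$
f+2\sum_{i=1}^k w_ig_i\;\cong\; f_0\oplus kH .
$$
\end{Lem}
\begin{proof}
Extend $g_1,\ldots,g_k$ to a coordinate system for $y$. In these coordinates
the monomials of $f$ containing no $g_i$ add up to $f_0$, so
$f=f_0+\sum g_ih_i$ for some linear forms $h_i$ in $y$. Replace the variable
$w_i$ by $w_i'=2w_i+h_i$. The left side becomes $f_0\oplus\sum g_iw_i'$, and
the substitution $g_i=a_i+b_i$, $w_i'=a_i-b_i$ turns $g_iw_i'$ into
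$a_i^2-b_i^2$.
\end{proof}

A {\em weighted forest} $F$ is a rooted forest with a real weight $d_i$ on
each node $i$ and a sign $\varepsilon_{ij}=\pm1$ on each edge $ij$.
Its form, in one variable $\xi_i$ per node, is
$$
Q_F=\sum_{\text{nodes } i} d_i\xi_i^2
   +2\sum_{\text{edges } ij}\varepsilon_{ij}\xi_i\xi_j .
$$
We build a weighted tree $T^*$ from $T$, naming its nodes by their variables.
For every node $t$ of $T$ there is a node $y_t$ of weight $c_t$.
If $t$ is interior, then $y_t$ has a single child $w_t$, of weight $0$, and
the children of $w_t$ are the nodes $y_u$ with $u$ a child of $t$.
The edges $y_tw_t$ have sign $+1$, and the edges $w_ty_u$ have sign $-1$.
Figure~\ref{fig:tree} gives an example.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95,
  v/.style={draw,circle,inner sep=1pt,minimum size=6.5mm}]
\node[v,label=left:$r$] (r) at (0,3) {$\join$};
\node[v,label=left:$t$] (t) at (-0.8,2) {$\union$};
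\node[v] (c) at (0.8,2) {$3$};
\node[v] (a) at (-1.5,1) {$1$};
\node[v] (b) at (-0.1,1) {$2$};
\draw (c)--(r)--(t)--(a) (t)--(b);
\begin{scope}[xshift=6.5cm]
\node[v,label=right:$1$] (yr) at (0,4) {$y_r$};
\node[v,label=right:$0$] (wr) at (0,3) {$w_r$};
\node[v,label=left:$-1$] (yt) at (-0.9,2) {$y_t$};
\node[v,label=right:$x-1$] (yc) at (0.9,2) {$y_3$};
\node[v,label=left:$0$] (wt) at (-0.9,1) {$w_t$};
\node[v,label=left:$x$] (ya) at (-1.6,0) {$y_1$};
\node[v,label=right:$x$] (yb) at (-0.2,0) {$y_2$};
\draw (yr)--(wr)--(yt)--(wt)--(ya) (wt)--(yb) (wr)--(yc);
\end{scope}
\end{tikzpicture}
\caption{The cotree $T$ of the path $P_3$, and the tree $T^*$ with its weights.}
\label{fig:tree}
\end{figure}

\begin{Lem}
\label{lem:reduction}
$Q_{T^*}\cong (A+xI)\oplus mH$.
\end{Lem}
\begin{proof}
By construction,
$$
Q_{T^*}=\sum_{t\in T}c_ty_t^2+2\sum_{t\text{ interior}}w_tg_t,
\qquad\text{where}\quad
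g_t=y_t-\sum_{u\text{ child of }t}y_u .
$$
The solutions of the $m$ equations $g_t=0$ are obtained by choosing
$z\in\Real^n$ freely at the leaves and setting $y_t=s_t$ for all $t$.
They form an $n$-dimensional subspace of $\Real^{n+m}$, so the $g_t$ are
linearly independent. On this subspace $\sum c_ty_t^2=z^T(A+xI)z$ by
Lemma~\ref{lem:squares}. Now apply Lemma~\ref{lem:mult}.
\end{proof}

\section{Eliminating a leaf}
\label{sec:leaf}
Let $F-i$ denote the weighted forest obtained by deleting node $i$, whose
children become roots. Its form is obtained from $Q_F$ by setting $\xi_i=0$.

\begin{Lem}
\label{lem:leaf}
Let $i$ be a node without children in a weighted forest $F$.
\begin{enumerate}
\item[(a)] If $i$ has no parent, then $Q_F=\langle d_i\rangle\oplus Q_{F-i}$.
\item[(b)] If $i$ has parent $j$ and $d_i\ne0$, then
$Q_F\cong\langle d_i\rangle\oplus Q_{F'}$, where $F'$ is $F-i$ with $d_j$
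replaced by $d_j-1/d_i$.
\item[(c)] If $i$ has parent $j$ and $d_i=0$, then $Q_F\cong H\oplus Q_{F-i-j}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (a) is immediate. In the other parts
$Q_F=Q_{F-i}+d_i\xi_i^2+2\varepsilon\xi_i\xi_j$ with $\varepsilon=\pm1$.
For (b), write the last two terms as
$d_i(\xi_i+\varepsilon\xi_j/d_i)^2-\xi_j^2/d_i$, and take
$\xi_i+\varepsilon\xi_j/d_i$ as a variable in place of $\xi_i$.
Part (c) is Lemma~\ref{lem:mult} with $k=1$, $f=Q_{F-i}$, $w_1=\xi_i$ and
$g_1=\varepsilon\xi_j$.
\end{proof}

\section{Diagonalizing $A+xI$}
\label{sec:algo}
The algorithm in Figure~\ref{fig:algo} applies Lemma~\ref{lem:leaf} to $T^*$
from the bottom up, and then discards the contribution of $mH$.
Deleting a node just means marking it. As in \cite{JTT}, a real number takes
unit space, and an arithmetic operation or comparison takes unit time.

\begin{figure}[ht]
\begin{minipage}{0.9\linewidth}
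\begin{tabbing}
\quad\=\qquad\=\qquad\=\qquad\=\kill
\texttt{TreeDiagonalize}$(T,x)$\\
\>build $T^*$ with its weights $d_i$, and let $L$ be an empty list\\
\>{\bf for} each node $i$ of $T^*$ in postorder, skipping deleted nodes, {\bf do}\\
\>\>{\bf if} $i$ is the root or its parent $j$ is deleted {\bf then}\\
\>\>\>(a)\>append $d_i$ to $L$; delete $i$\\
\>\>{\bf else if} $d_i\neq0$ {\bf then}\\
\>\>\>(b)\>append $d_i$ to $L$; $d_j\leftarrow d_j-1/d_i$; delete $i$\\
\>\>{\bf else}\\
\>\>\>(c)\>append $1$ and $-1$ to $L$; delete $i$ and $j$\\
\>remove the first $m$ positive and the first $m$ negative entries of $L$\\
\>{\bf return} the diagonal matrix $D$ formed by the remaining entries
\end{tabbing}
\end{minipage}
\caption{The diagonalization algorithm.}
\label{fig:algo}
\end{figure}

\begin{Thr}
\label{thr:main}
Let $G$ be a cograph of order $n$ with adjacency matrix $A$ and cotree $T$,
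and let $x\in\Real$. Then {\upshape\texttt{TreeDiagonalize}}$(T,x)$ returns a
diagonal matrix $D\cong A+xI$, and it runs in $O(n)$ time and space.
\end{Thr}
\begin{proof}
Let $F$ be the forest of undeleted nodes, with their current weights.
A node is deleted no later than its own turn, and children come before
parents, so the node being processed has no children in $F$.
By Lemma~\ref{lem:leaf}, each iteration therefore preserves the relation
$Q_{T^*}\cong\langle L\rangle\oplus Q_F$, which holds at the start.
When the loop ends $F$ is empty, and Lemma~\ref{lem:reduction} gives
$$
\langle L\rangle\cong(A+xI)\oplus mH .
$$
Let $(n_+,n_0,n_-)$ be the inertia of $A+xI$. By Sylvester's Law, $L$ has
$n_++m$ positive entries, $n_0$ zeros and $n_-+m$ negative entries.
So the removal is possible, and $D$ has inertia $(n_+,n_0,n_-)$.
By Sylvester's Law again, $D\cong A+xI$.

The tree $T^*$ has $n+2m<3n$ nodes, and is built and put in postorder by one
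traversal of $T$. Each iteration takes constant time, and the removal is one
pass through the $n+2m$ entries of $L$. Hence time and space are $O(n)$.
\end{proof}

\begin{Ex}
Take $x=0$ in Figure~\ref{fig:tree}. Rule (c) at $y_1$ records $1,-1$ and
deletes $y_1$ and $w_t$. Rule (a) at $y_2$ records $0$. Rule (b) at $y_t$ and
at $y_3$ records $-1$ twice and raises the weight of $w_r$ to $2$.
Finally $w_r$ records $2$ and $y_r$ records $\frac12$. Thus
$L=(1,-1,0,-1,-1,2,\frac12)$. Since $m=2$, the output is
$\langle0,-1,\frac12\rangle$, in agreement with the eigenvalues
$0,-\sqrt2,\sqrt2$ of $P_3$.
\end{Ex}

\begin{Rem}
The proof never uses the values of the labels. It therefore applies to
$aA+bJ+\Delta$, where $J$ is the all-ones matrix and $\Delta$ is any given
diagonal matrix: label unions $b$, joins $a+b$, and each leaf $v$ by
$b+\Delta_{vv}$. This covers the shifted Laplacian, signless Laplacian and
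Seidel matrices of a cograph, and the shifted distance matrix of a connected
cograph.
\end{Rem}

\begin{Rem}
Our $D$ has the same inertia as the output of \texttt{Diagonalize} in
\cite{JTT}, but usually different entries. The update rules of that
algorithm can also be verified with Lemma~\ref{lem:mult}.
Let sibling leaves $k$ and $l$ have current diagonal values $\alpha$ and
$\beta$, and a parent labeled $e$. Their rows agree outside columns $k$ and
$l$, so substituting $z_l-z_k$ for $z_l$ turns the current form into
$$
q+\sigma z_k^2+2\tau z_kz_l,\qquad \sigma=\alpha+\beta-2e,\quad \tau=e-\beta,
$$
where $q$ is the current form with vertex $k$ removed.
If $\sigma\ne0$, completing the square splits off $\langle\sigma\rangle$ and
changes $\beta$ to $\beta-\tau^2/\sigma=(\alpha\beta-e^2)/\sigma$.
If $\sigma=\tau=0$, then $\langle0\rangle$ splits off.
If $\sigma=0\neq\tau$, Lemma~\ref{lem:mult} removes both vertices and splits
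off $H$, which may be recorded as any two numbers of opposite signs.
Taking $e=1$ and $e=0$ gives the six subcases of \cite{JTT}.
\end{Rem}

\section{Locating eigenvalues}
\label{sec:locating}
By Theorem~\ref{thr:main}, the positive, zero and negative entries returned
by \texttt{TreeDiagonalize}$(T,-a)$ count the eigenvalues of $G$ that are
greater than, equal to and less than $a$. Running it at both endpoints of an
interval counts the eigenvalues in that interval in $O(n)$ time.

The algorithm is also easy to analyze. One induction gives both the
eigenvalue-free interval of Mohammadian and Trevisan \cite{MT} and the
formula of \cite{JTT} for the number of negative eigenvalues.

\begin{Thr}
A cograph has no eigenvalue in $(-1,0)$. It has $\sum_t(k_t-1)$ negative
eigenvalues, where $t$ ranges over the $\join$-nodes of its cotree and $k_t$
is the number of children of $t$.
\end{Thr}
\begin{proof}
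Run the algorithm with any $x\in(0,1)$. We show, by induction along the
postorder, that no node is reached with weight zero and that $y_t$ is
reached with weight in $(-e_t,1-e_t)$. This interval is $(0,1)$ or $(-1,0)$.
If $t$ is a leaf, the weight is $x-e_t$, as required.
Let $t$ be interior. The children of $w_t$ were reached with weights in
$(0,1)$ if $t$ has type $\union$, and in $(-1,0)$ if $t$ has type $\join$.
By rule (b), $w_t$ is reached with a weight $\omega<-1$ in the first case and
$\omega>1$ in the second. In both cases $\ell(t)-1/\omega\in(0,1)$, and $y_t$
is reached with weight $\ell(t)-1/\omega-e_t$. This completes the induction.

Thus at the end of the loop $L$ contains no zero, and it has one negative
entry for each child of a $\join$-node and one for each $\union$-node.
Removing $m$ of these leaves $\sum_t(k_t-1)$. So for every $x\in(0,1)$ the
number $-x$ is not an eigenvalue, and exactly $\sum_t(k_t-1)$ eigenvalues lie
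below it. Both assertions follow.
\end{proof}

\end{document}
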